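\documentclass[reprint,pra]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Control of the atom number by time-dependent dissipation. Selective nonlinear Zeno effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the nonlinear Zeno effect in a boson-Josephson junction survives any prescribed time dependence of the atom removal rate, and that pulsed removal makes it selective in the atom number. A large condensate trapped in the lossless well loses on average at most $\kappa J^2/\hbar U$ atoms per unit time, where $J$ is the tunneling energy, $U$ the interaction energy, and $\kappa=0.7246\ldots$ is sharp. Pulses synchronized with the nonlinear frequency of $N$ atoms suppress the decay of this state by a further factor $N^{-3}$, while removing the atoms in excess of $N$. They turn a condensate of uncertain atom number into a Fock state with infidelity $O(N^{-1}\ln N)$, without detection or feedback. The shortest time in which any removal rate eliminates an excess of up to $\Delta$ atoms is asymptotically $\hbar UN\ln\Delta/\kappa J^2$. All bounds are proved for the full quantum master equation.
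\end{abstract}
\maketitle

\section{Introduction}

Localized removal of atoms is now an adjustable element of experiments with Bose-Einstein condensates \cite{Barontini}, and it often protects the gas instead of destroying it. A strong loss blocks the current that feeds it \cite{Zezyulin} and stabilizes localized structures \cite{Witthaut}. Atomic interactions provide a second protection, the self-trapping in a double well \cite{Milburn,Smerzi}. Shchesnovich and Konotop \cite{SK} combined the two. They found that $N$ self-trapped atoms, next to a well from which atoms are removed at a constant rate $\Gamma$, decay at the rate per atom
\begin{equation}
\Gamma_{\rm NL}\approx\frac{4J^2\Gamma}{\hbar^2\Gamma^2+16U^2N^2}.
\label{SKrate}
\end{equation}
For $|U|N\gg J$ this is small whatever the value of $\Gamma$, a property they called the nonlinear Zeno effect. Equation (\ref{SKrate}) was obtained in the mean-field approximation. The same work showed numerically that a pulse of dissipation can switch the condensate between macroscopic regimes, at the cost of about half of the atoms.

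Here we determine how far the effect can be changed by an arbitrary rate $\Gamma(t)$, with no mean-field or weak-dissipation approximation. We derive a formula for the atom current that holds uniformly in $\Gamma(t)$ and reduces to Eq.~(\ref{SKrate}) for a constant rate. It yields a sharp limit on the speed of the losses, Eq.~(\ref{speed}). In the opposite direction, suitably timed pulses almost stop the losses at one chosen atom number, Eq.~(\ref{over}), so that dissipation alone prepares a macroscopic Fock state. Our main result, Eq.~(\ref{main}), gives matching upper and lower bounds on the time that this preparation takes.

Later studies of the constant rate include corrections to the mean field \cite{Witthaut}, a rigorous decay law for classical breathers \cite{EW}, and numerical Liouvillian spectra of the junction \cite{Saha}. Acceleration of decay by repeated measurements is the known anti-Zeno effect \cite{KK}, and Belan and Parfenyev \cite{BP} showed that periodic timing is optimal among schedules of instantaneous measurements on a decaying state. Our speed limit has the same origin, but it covers every $\Gamma(t)$ and the decay of a macroscopic number of interacting atoms. The idea of stopping a cascade at a level that completes a full oscillation between two interventions comes from the trapping states of the micromaser \cite{FJM}; see also Ref.~\cite{YJ}. Other routes to Fock states use a reduction of the trap \cite{Dudarev}, engineered nonlinear losses \cite{MS,Rivera}, or coherent driving \cite{Uria,Li}. In the present scheme the Hamiltonian is static and the only control is one linear loss. We are not aware of an earlier sharp bound on the preparation time in this setting.

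Section \ref{sec:master} fixes the model. Ideal pulses are analyzed in Sec.~\ref{sec:pulses} and an arbitrary rate in Sec.~\ref{sec:general}. Section \ref{sec:fock} treats the preparation of Fock states, and Sec.~\ref{sec:concl} collects the conclusions and limitations.

\section{The master equation}
\label{sec:master}

We take the model of Ref.~\cite{SK} with a symmetric trap,
\begin{align}
H&=-J(A+A^\dag)+U(n_1^2+n_2^2),\qquad A=a_2^\dag a_1,\\
\dot\rho&=-\frac{i}{\hbar}[H,\rho]+\Gamma(t)\Big(a_1\rho a_1^\dag-\frac12\{n_1,\rho\}\Big),
\label{master}
\end{align}
where $a_j$ annihilates an atom in well $j$ and $n_j=a_j^\dag a_j$. A \emph{protocol} of duration $T$ is any nonnegative integrable function $\Gamma(t)$ on $[0,T]$, fixed in advance. The signs of $J$ and $U$ can be changed by complex conjugation and by $a_1\to-a_1$, so we take both positive.

From now on $\hbar=2U=1$, and $\lambda=J/2U$. With $\hat N=n_1+n_2$ we have $H=\hat N^2/2-G$, where
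\begin{equation}
G=X+V_1,\quad X=n_1n_2,\quad V_1=\lambda(A+A^\dag).
\end{equation}
All observables used below commute with $\hat N$. They obey
\begin{equation}
\frac{\rd}{\rd t}\lan O\ran=\lan-i[G,O]+\Gamma\mathcal D^*O\ran,
\label{heis}
\end{equation}
with $\mathcal D^*O=a_1^\dag Oa_1-\{n_1,O\}/2$. If $O_2$ acts on well 2 only, then
\begin{equation}
\mathcal D^*\big(a_1^{\dag r}a_1^sO_2\big)=-\frac{r+s}{2}\,a_1^{\dag r}a_1^sO_2 .
\label{degree}
\end{equation}
We call $r+s$ the degree of such a term.

Well 1 is initially empty. Coherences between different atom numbers do not enter Eq.~(\ref{heis}), so we may take the initial state to be a finite mixture of the Fock states $|0,n\ran$. Infinite mixtures follow by linearity. The letters $C$ and $c$ denote positive constants that depend only on $\lambda$ and may change from line to line. In particular, they depend neither on the protocol nor on the initial state. Limits of large atom number are taken at fixed $\lambda$.

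The results are expressed through the function
\begin{equation}
\ell_n(\tau)=\frac{2\lambda^2n}{(n-1)^2}\big[1-\cos\big((n-1)\tau\big)\big]
\label{ell}
\end{equation}
and the constants
\begin{equation}
\kappa=\max_{x>0}\frac{1-\cos x}{x}=0.7246\ldots,\qquad v=2\kappa\lambda^2 .
\end{equation}
The maximum is attained at $x_*=2.331\ldots$. In physical units $v=\kappa J^2/\hbar U$.

\section{The case of ideal pulses}
\label{sec:pulses}

An ideal pulse empties well 1 instantly, $\rho\to|0\ran\lan0|\otimes{\rm Tr}_1\rho$. It is a limit of protocols with vanishing duration and diverging $\int\Gamma\,\rd t$. The state space is finite dimensional, so protocols approximate any finite train of ideal pulses as closely as desired. After each pulse the state is a mixture of the $|0,n\ran$, and the atom number is therefore a classical Markov chain.

Let $K$ be the number of atoms removed by a pulse applied after $|0,n\ran$ has evolved freely for a time $\tau$. Let $K_0$ be a Poisson variable with mean $\ell_n(\tau)$. Then, for $n\ge2$ and every set $S$ of integers,
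\begin{equation}
\Big|\sqrt{\Pr(K\in S)}-\sqrt{\Pr(K_0\in S)}\Big|\le\frac{C\tau}{n}.
\label{poisson}
\end{equation}
To prove this, identify $|k,n-k\ran$ with the state $|k\ran$ of an oscillator $b$, and put $\hat k=b^\dag b$. Then $G$ is the restriction to the invariant subspace $k\le n$ of the operator
\begin{equation}
G_0-\hat k(\hat k-1)+\lambda\big[b^\dag d(\hat k)+d(\hat k)b\big],
\label{split}
\end{equation}
where $G_0=(n-1)\hat k+\lambda\sqrt n(b+b^\dag)$ and $d(k)=\sqrt{(n-k)_+}-\sqrt n$. Note that $|d(k)|\le k/\sqrt n$.

Up to a phase, $e^{iG_0t}|0\ran$ is the coherent state with amplitude
\[
\beta(t)=\frac{\lambda\sqrt n}{n-1}\big(e^{i(n-1)t}-1\big),
\]
so $|\beta(t)|^2=\ell_n(t)\le C/n$. Acting on this state, the three operators $\hat k(\hat k-1)$, $b^\dag d$ and $d\,b$ give vectors of norm at most $C|\beta|^2$, $C|\beta|/\sqrt n$ and $C|\beta|^2/\sqrt n$, respectively. Each is at most $C/n$. Duhamel's formula then gives $\|e^{iG\tau}|0\ran-e^{iG_0\tau}|0\ran\|\le C\tau/n$. Projecting on $k\in S$ yields Eq.~(\ref{poisson}).

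The frequency $n-1$ in Eq.~(\ref{ell}) depends on the atom number, and this makes selection possible. Fix a large $N$, and let $\tau\le4$ be an integer multiple of $2\pi/(N-1)$. We call such a $\tau$ \emph{synchronized}. For $n=N+\delta$ with $\delta\ge0$ we have
\begin{equation}
\ell_n(\tau)=\frac{2\lambda^2n}{(n-1)^2}(1-\cos\delta\tau)\le\frac CN\min(1,\delta^2\tau^2).
\label{sync}
\end{equation}
This vanishes at $\delta=0$. For $\delta\ge1$ and large $N$,
\[
\Pr(K_0>\delta)\le\frac{\ell_n^{\delta+1}}{(\delta+1)!}\le\frac{C\delta^2\tau^2}{(\delta+1)!\,N^2}\le\frac{C\tau^2}{N^2}.
\]
By Eq.~(\ref{poisson}), the probability that a synchronized pulse takes the atom number from any $n\ge N$ to a value below $N$ satisfies
\begin{equation}
\Pr(K>n-N)\le C\tau^2/N^2 .
\label{over}
\end{equation}

Consider the shortest period, $\tau=2\pi/(N-1)$. The state $|0,N\ran$ then keeps all its atoms for a mean time of at least $cN^3$. A constant removal of comparable strength, $\Gamma\sim1/\tau$, would take an atom in a time of order one, according to Eq.~(\ref{SKrate}). For $|0,N+1\ran$, Eqs.~(\ref{poisson}) and (\ref{sync}) give the loss probability $\lambda^2\tau^2N^{-1}[1+o(1)]$ per pulse, at least $cN$ times that of $|0,N\ran$. We refer to this as the selective nonlinear Zeno effect.

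We shall also need a counting estimate. Suppose that the atom number is at most $n'+s$, and that each pulse removes at least one atom with probability at least $q$ as long as the number exceeds $n'$. For $\eta,L>0$, apply
\begin{equation}
R=\big\lceil(1+\eta)(s+L/\eta)/q\big\rceil
\label{count}
\end{equation}
pulses. The number then exceeds $n'$ with probability at most $e^{-L}$. Indeed, this probability is at most that of fewer than $s$ successes in $R$ independent trials with success probability $q$. The exponential Markov inequality bounds the latter by $\exp[\eta s-Rq(1-e^{-\eta})]$, and $1-e^{-\eta}\ge\eta/(1+\eta)$.

\section{The case of an arbitrary removal rate}
\label{sec:general}

For a general $\Gamma(t)$ the atom number is not Markovian, and a modulated loss could in principle excite the junction resonantly. We first exclude this. With $Z=n_1(n_1-1)n_2(n_2-1)$, every protocol satisfies
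\begin{equation}
\lan X\ran\le C,\qquad\lan Z\ran\le C
\label{moments}
\end{equation}
at all times.

The proof uses two operators that commute with $H$, namely $G$ and
\begin{equation}
F=G(G-\hat N+1)-\lambda^2\hat N=Z+V_3+V_2 .
\end{equation}
Expanding the product, one finds
\begin{align*}
V_3&=2\lambda\big[A^\dag n_1(n_2-1)+{\rm H.c.}\big],\\
V_2&=\lambda^2\big(A^2+A^{\dag2}+2X\big).
\end{align*}
The operator $V_j$ has degree $j$, while $X$ and $Z$ have degrees 2 and 4. Hence $\lan G\ran=\lan F\ran=0$ initially, and Eq.~(\ref{degree}) gives
\begin{equation}
\mathcal D^*G=-\tfrac12(G+X),\quad
\mathcal D^*F=-\tfrac32F-\tfrac12(Z-V_2).
\label{DG}
\end{equation}

Next we bound the $V_j$. Consider a matrix element that takes $|k,m\ran$ to a state with more atoms in well 1. Let $X,Z$ be the values of these operators in the first state, and $X',Z'$ their values in the second. The squared elements of $A^\dag$, $V_3$ and $A^{\dag2}$ obey, respectively,
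\begin{align*}
(k+1)m&\le2\max(X,X'),\\
4\lambda^2(k+1)k^2m(m-1)^2&\le8\lambda^2\max(ZX',Z'X),\\
(k+1)(k+2)m(m-1)&\le6\max(Z,Z').
\end{align*}
In each line the first entry of the maximum suffices for $k\ge2$ and the second for $m\ge4$. The finitely many remaining elements are bounded by $C$. For each operator, a Fock state is linked to at most two others. Applying $2xy\le\theta x^2+y^2/\theta$ with a small $\theta$ to every link, we obtain the operator inequalities
\begin{equation}
\pm V_1\le\tfrac12X+C,\qquad\pm V_{2,3}\le\tfrac14Z+C(1+X).
\label{forms}
\end{equation}

The first of Eqs.~(\ref{DG}) gives $\rd\lan G\ran/\rd t\le-\Gamma\lan G\ran/2$. Thus $\lan G\ran\le0$, and Eq.~(\ref{forms}) implies $\lan X\ran\le C$. The second then gives $\rd\lan F\ran/\rd t\le-\frac32\Gamma(\lan F\ran-C)$, so $\lan F\ran\le C$. Since $Z\le2F+C(1+X)$, Eq.~(\ref{moments}) follows.

We now turn to the current. Let $P_m$ project on $n_2=m$, and define
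\[
p_m=\lan P_m\ran,\quad\alpha_m=\lan P_mA\ran,\quad j_m=2\lambda\,{\rm Im}\,\alpha_m .
\]
The dissipation does not act on well 2, so Eq.~(\ref{heis}) gives $\dot p_m=j_{m+1}-j_m$. Thus $j_m$ is the probability current from $n_2=m$ to $n_2=m-1$.

Introduce auxiliary random times $0=t_0<t_1<\dots<t_r=T$, whose interior points form a Poisson process of intensity $\Gamma(t)/2$. Put $\tau_i=t_{i+1}-t_i$, and let $\Ex$ denote the average over these times. Then every protocol satisfies
\begin{equation}
\int_0^Tj_m\,\rd t=\Ex\sum_ip_m(t_i)\,\ell_m(\tau_i)+e_m,
\label{flux}
\end{equation}
where, for every $M\ge4$,
\begin{equation}
\sum_{m\ge M}|e_m|\le CT/M .
\label{err}
\end{equation}
Here $p_m(t)$ is the exact distribution under Eq.~(\ref{master}) and is not random. In words, any removal rate drives the current of a random train of ideal pulses.

To derive Eq.~(\ref{flux}), we evaluate Eq.~(\ref{heis}) for $O=P_mA$. With $\omega=m-1$, the exact result is
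\begin{equation}
\dot\alpha_m=(i\omega-\Gamma/2)\alpha_m+i\lambda mp_m+r_m,
\label{alpha}
\end{equation}
where
\begin{align*}
r_m={}&-i\lan n_1P_mA\ran+i\lambda m\lan n_1(P_m-P_{m-1})\ran\\
&-i\lambda\lan(P_{m+1}-P_m)A^2\ran .
\end{align*}
For $m\ge4$ the Cauchy-Schwarz inequality gives
\begin{align*}
|\alpha_m|^2&\le2p_m\lan XP_{m-1}\ran,\\
|\lan n_1P_mA\ran|^2&\le\lan XP_m\ran\lan ZP_{m-1}\ran,\\
|\lan P_mA^2\ran|^2&\le6p_m\lan ZP_{m-2}\ran .
\end{align*}
Also $m\lan n_1P_m\ran=\lan XP_m\ran$ and $m\lan n_1P_{m-1}\ran\le2\lan XP_{m-1}\ran$. Summing over $m$ and using Eq.~(\ref{moments}), we get
\begin{equation}
\sum_{m\ge4}\big(|\alpha_m|+|\dot p_m|+|r_m|\big)\le C .
\label{sums}
\end{equation}

Now solve Eq.~(\ref{alpha}) with $\alpha_m(0)=0$. The damping factor $\exp(-\frac12\int_s^t\Gamma)$ is the probability that no $t_i$ lies in $(s,t)$, as in the theory of stochastic resetting \cite{EMS}. Writing $f=i\lambda mp_m+r_m$ and integrating over $t$, we therefore have
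\[
\int_0^T\!\alpha_m\,\rd t=\Ex\sum_i\int_{t_i}^{t_{i+1}}\frac{e^{i\omega(t_{i+1}-s)}-1}{i\omega}f(s)\,\rd s .
\]
The term $r_m$ contributes at most $(4\lambda/\omega)\int_0^T|r_m|\,\rd t$ to $\int_0^Tj_m\,\rd t$. On each interval, the other term contributes
\begin{align*}
&\frac{2\lambda^2m}{\omega}\int_{t_i}^{t_{i+1}}p_m(s)\sin\big(\omega(t_{i+1}-s)\big)\,\rd s\\
&\quad=p_m(t_i)\ell_m(\tau_i)+\int_{t_i}^{t_{i+1}}\dot p_m(s)\,\ell_m(t_{i+1}-s)\,\rd s,
\end{align*}
by integration by parts. Since $\ell_m\le C/m$, we obtain $|e_m|\le(C/m)\int_0^T(|r_m|+|\dot p_m|)\,\rd t$. With Eq.~(\ref{sums}), this proves Eqs.~(\ref{flux}) and (\ref{err}).

For a constant rate, the intervals are exponentially distributed with mean $2/\Gamma$, apart from the truncation at $T$. For such an interval,
\begin{equation}
\frac\Gamma2\,\Ex\,\ell_m(\tau)=m\,\frac{4\lambda^2\Gamma}{\Gamma^2+4(m-1)^2}.
\label{const}
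\end{equation}
The main term of Eq.~(\ref{flux}) is the time integral of this rate multiplied by $p_m(t)$. The first and last intervals add at most $C/M$ to the summed error. This recovers Eq.~(\ref{SKrate}) from the quantum dynamics in the range $1\ll\Gamma\ll m^2$, where the main term dominates.

For an arbitrary rate we use $\ell_m(\tau)\le v\tau m/(m-1)$ and sum Eq.~(\ref{flux}) over $m>M$. It follows that $\lan(n_2-M)_+\ran$ decreases by at most $(v+C/M)T$. We have $\hat N\ge(n_2-M)_+$, and initially $\lan(n_2-M)_+\ran\ge\lan\hat N\ran-M$. The choice $M=4+\lfloor\sqrt T\rfloor$ gives the speed limit
\begin{equation}
\lan\hat N\ran_T\ge\lan\hat N\ran_0-vT-C\big(1+\sqrt T\big).
\label{speed}
\end{equation}
It holds for every protocol, every duration and every atom number.

The constant $v$ is sharp. For fixed $0<\theta<1$, the shortest time needed to bring $|0,N\ran$ to a mean atom number of at most $\theta N$ is
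\begin{equation}
(1-\theta)\frac Nv\,[1+o(1)],\qquad N\to\infty .
\label{sharp}
\end{equation}
The lower bound is Eq.~(\ref{speed}). For the upper bound, fix a small $\eta$ and proceed in stages, starting from $D=N$. A stage lowers the bound $D$ on the atom number by $s=\lceil\eta D\rceil$, using pulses of period $\tau=x_*/D$. For $D-s<n\le D$ and large $N$, Eq.~(\ref{poisson}) gives a loss probability of at least $q=(1-C\eta)v\tau$ per pulse. By Eq.~(\ref{count}) with $L=\ln N$, the stage lasts at most $(1+C\eta)s/v$ for large $N$, and it fails with probability at most $1/N$. We stop once $D\le(\theta-\eta)N$. The number of stages is bounded as $N\to\infty$, and their total duration is at most $(1-\theta+C\eta)N/v$. Letting $\eta\to0$ proves Eq.~(\ref{sharp}).

The maximum of Eq.~(\ref{const}) over $\Gamma$ tends to $\lambda^2$ for large $m$. Thus time dependence can raise the largest loss current allowed by Eq.~(\ref{SKrate}) by the factor $2\kappa=1.449\ldots$, and by no more.

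\section{Fock states induced by dissipation}
\label{sec:fock}

Suppose that the initial atom number is known only to lie between $N$ and $N+\Delta$. We require a single protocol that gives
\begin{equation}
\lan0,N|\rho(T)|0,N\ran\ge1-\epsilon
\label{task}
\end{equation}
for every initial state $|0,n\ran$ with $N\le n\le N+\Delta$. Let $T_*$ be the infimum of the durations of such protocols.

For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$ and $\lambda$, with the following property. If $N\ge C_\eta$, $3\le\Delta\le N/4$ and $C_\eta N^{-1}\ln N\le\epsilon\le1/4$, then
\begin{subequations}
\label{main}
\begin{align}
vT_*/N&\le(1+\eta)\ln\Delta+C_\eta\ln(1/\epsilon),\label{upper}\\
vT_*/N&\ge(1-\epsilon)\ln\Delta-\ln\ln\Delta-C.\label{lower}
\end{align}
\end{subequations}
In particular, let $\Delta\to\infty$ and $\epsilon\to0$ with $\ln(1/\epsilon)=o(\ln\Delta)$. Then, in physical units,
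\begin{equation}
T_*=\frac{\hbar UN}{\kappa J^2}\,\ln\Delta\,[1+o(1)].
\label{Tstar}
\end{equation}
Moreover, infidelity $O(N^{-1}\ln N)$ is reached in a time $O(N\ln N)$. This order of time is optimal when $\Delta$ is a power of $N$.

To prove Eq.~(\ref{upper}), we take $\eta$ small and lower a bound $D$ on the excess $\delta=n-N$ in stages, from $D=\Delta$ to zero. A stage replaces $D$ by $D-s$, where $s=\lceil\eta D\rceil$. Its pulses have the synchronized period $\tau_D$ nearest to $x_*/D$, so that
\[
|D\tau_D-x_*|\le\pi D/(N-1)\le0.8
\]
for large $N$. For $D-s<\delta\le D$ we have $\delta>(1-\eta)D$, and hence $1\le\delta\tau_D\le4$. By Eqs.~(\ref{poisson}) and (\ref{sync}), each pulse then removes at least one atom with probability at least $\ell_{N+\delta}(\tau_D)(1-CN^{-1/2})$. For $N\ge\eta^{-2}$ we may therefore take
\begin{equation}
q=\frac{vD\tau_D}{N}\times
\begin{cases}1-C\eta,&D\le\eta N,\\ c,&D>\eta N.\end{cases}
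\end{equation}
The number of pulses is given by Eq.~(\ref{count}) with $L=\ln(4D^2/\epsilon)$. The probability that some stage fails to lower the bound is at most $\sum_{D\ge1}\epsilon/(4D^2)<\epsilon/2$.

A stage with $D\le\eta N$ lasts at most
\[
\tau_D+(1+C\eta)\frac Nv\Big(\frac sD+\frac{L}{\eta D}\Big).
\]
Summed over the stages, $\sum s/D\le\sum_{\delta=1}^\Delta1/\delta\le1+\ln\Delta$. Since $D$ decreases at least geometrically, we also have $\sum\tau_D\le C_\eta$ and $\sum L/D\le C_\eta\ln(1/\epsilon)$. There are at most $C_\eta$ stages with $D>\eta N$, and each lasts at most $C_\eta N(1+L/D)$. After a rescaling of $\eta$, the total duration $T$ obeys the bound in Eq.~(\ref{upper}).

All the pulses are synchronized. By Eq.~(\ref{over}), the probability of ever falling below $N$ is at most
\[
\sum_{\rm pulses}\frac{C\tau^2}{N^2}\le\frac{CT}{N^2}.
\]
Since $\epsilon\ge1/N$, the duration is $O(N\ln N)$ at fixed $\eta$. This probability is thus at most $\epsilon/2$ if the constant in the condition on $\epsilon$ is large enough. Outside these two events the final state is $|0,N\ran$. The total error is strictly below $\epsilon$, so the ideal pulses can be replaced by a protocol. This proves Eq.~(\ref{upper}).

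For Eq.~(\ref{lower}), take any protocol satisfying Eq.~(\ref{task}). We may assume $T\le N^2$, since otherwise the bound is immediate for large $N$. We apply Eq.~(\ref{flux}) to two initial states. The times $t_i$ have the same law in both cases, because it depends only on $\Gamma(t)$.

First start from $|0,N\ran$. The probability of $\hat N=N$ cannot increase, so it is at least $3/4$ throughout. By Eq.~(\ref{moments}), the states of this sector with $1\le n_1\le N-1$ carry a probability of at most $C/N$. It remains to bound the weight of $|N,0\ran$. The probability of $\hat N=N$ with $n_1>N/2$ can grow only by tunneling through the middle link of the sector. That link has amplitude at most $\lambda N$. Its two ends have $Z\ge cN^4$, and hence probability at most $C/N^4$. The weight is therefore at most $CT/N^3\le C/N$.

It follows that $p_N(t)\ge1/2$ at all times. Since $\int_0^Tj_N\,\rd t=1-p_N(T)\le1$, Eqs.~(\ref{flux}) and (\ref{err}) give
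\begin{equation}
\Ex\sum_i\ell_N(\tau_i)\le C(1+T/N).
\label{budget}
\end{equation}
Thus a protocol that spares $|0,N\ran$ must be nearly synchronized.

This restricts the current at $m=N+\delta$. We use $|\sin(x+y)|\le|\sin x|+|\sin y|$, the fact that $m/(m-1)^2$ decreases, and $1-\cos\delta\tau\le\kappa\delta\tau$. With $\mu=vN/(N-1)^2$, they give
\[
\sqrt{\ell_m(\tau)}\le\sqrt{\mu\delta\tau}+\sqrt{\ell_N(\tau)} .
\]
For any $h>0$, the Cauchy-Schwarz inequality then yields
\begin{equation}
\frac{\ell_{N+\delta}(\tau)}{\delta+h}\le\mu\tau+\frac{\ell_N(\tau)}{h}.
\label{compare}
\end{equation}

Now start from $|0,N+\Delta\ran$. Define $\phi(m)=\sum_{\delta=1}^{m-N}(\delta+h)^{-1}$, with $\phi(m)=0$ for $m\le N$. Then
\[
\frac{\rd}{\rd t}\lan\phi(n_2)\ran=-\sum_{\delta\ge1}\frac{j_{N+\delta}}{\delta+h}.
\]
We integrate this using Eqs.~(\ref{flux}), (\ref{err}), (\ref{budget}) and (\ref{compare}), together with $\sum_mp_m\le1$ and $\sum_i\tau_i=T$. The result is
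\[
\phi(N+\Delta)-\lan\phi(n_2)\ran_T\le\mu T+\frac Ch\Big(1+\frac TN\Big).
\]
By Eq.~(\ref{task}), the left-hand side is at least
\[
(1-\epsilon)\phi(N+\Delta)\ge(1-\epsilon)\ln\frac{\Delta}{h+1}.
\]
Choosing $h=\ln\Delta$, we find
\[
\frac{vT}{N}\Big(1+\frac{C}{\ln\Delta}\Big)\ge(1-\epsilon)\ln\Delta-\ln\ln\Delta-C,
\]
which implies Eq.~(\ref{lower}).

We close this section with three remarks. First, the preparation applies to an ordinary condensate. A Poissonian atom number with mean $\bar N$ lies within $2\sqrt{\bar N\ln\bar N}$ of the mean, except with probability $o(1/\bar N)$. Taking $N$ at the lower end of this window gives a Fock state with infidelity $O(N^{-1}\ln N)$. Only a fraction $O(\sqrt{\ln N/N})$ of the atoms is spent. If well 1 is initially occupied, one preliminary pulse empties it, and only the distribution of $n_2$ matters.

Second, the interaction is indispensable. For $U=0$ each atom survives a given protocol independently, with some probability $p$. The condition $p^N\ge3/4$ implies $N(1-p)\le\ln(4/3)$. Starting from $N+1$ atoms, exactly one is then lost with probability at most $2\ln(4/3)<3/4$. Hence Eq.~(\ref{task}) with $\epsilon\le1/4$ is impossible for any duration.

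Third, finite pulses suffice. Consider a square pulse of length $t_p$ and area $\gamma=\int\Gamma\,\rd t$. In the sectors considered here, $\|G\|\le CN^2$, and the loss alone leaves well 1 occupied with probability $O(Ne^{-\gamma})$. The pulse therefore differs from an ideal one by $O(N^2t_p+\sqrt Ne^{-\gamma/2})$ in trace norm. There are $O(N^2\ln N)$ pulses, so a peak rate polynomial in $N$ is enough. We have not optimized this requirement.

\section{Conclusion}
\label{sec:concl}

The nonlinear Zeno effect found in Ref.~\cite{SK} persists in the exact quantum dynamics for every prescribed removal rate. No protocol drains a large condensate from the lossless well faster than $\kappa J^2/\hbar U$ atoms per unit time, to leading order, and pulses attain this speed. When the pulses are synchronized with the nonlinear frequency, the suppression becomes much stronger and singles out one atom number. The same junction then prepares a macroscopic Fock state, and Eq.~(\ref{Tstar}) gives the optimal time for doing so.

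These statements concern the two-mode model at fixed $J/U$, without uncontrolled losses. An experiment would need such losses to be negligible during the whole preparation, which is demanding for large $N$. The lower bounds do not cover feedback or a time-dependent Hamiltonian, and we have not shown that the infidelity $N^{-1}\ln N$ is optimal. These questions remain open, as does the extension to chains of wells. The derivation uses only two linearly coupled Kerr modes with a switchable loss on one of them, so it applies equally to photonic and superconducting dimers described by Eq.~(\ref{master}).

\end{document}
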